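\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\title{Lines and Planes on Intersections of Quadrics over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} By the Chevalley--Warning theorem, $r$ quadratic forms over $\mathbb F_q$ in more than $2r$ variables have a common nontrivial zero, and $2r$ cannot be lowered. We solve the corresponding problem for rational lines and planes. For every prime power $q$ and every $r\ge2$, the largest number of variables in which $r$ quadratic forms can fail to vanish on a common line is exactly $3r$, and for a common plane it is exactly $4r$. The extremal systems are explicit. As applications, we find the least number of quadrics that cut out a cap, and we obtain nearly exact thresholds over local fields.

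\section{Introduction}

Let $Q_1,\dots,Q_r$ be quadratic forms on an $n$-dimensional vector space over a field $K$. A subspace is called singular if all the forms vanish on it. Singular subspaces of dimension $1$, $2$ and $3$ are the rational points, lines and planes on the intersection of the corresponding quadrics. As in \cite{heathbrown2010}, let $\beta(r;K,m)$ be the largest $n$ for which some system of $r$ quadratic forms in $n$ variables over $K$ has no singular subspace of projective dimension $m$, that is, of dimension $m+1$. These numbers were studied by Leep (\cite{leep1984}). They control the inductive method for solving a large system, in which some of the equations are solved on a subspace and the others are restricted to it. For this reason they occur throughout the work on Artin's conjecture for systems of $p$-adic quadratic forms (see, e.g., \cite{leep1984,martin1997,heathbrown2010}).

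Even over a finite field, few of these numbers have been determined. The basic results are the following:
\begin{itemize}
\item $\beta(r;\mathbb F_q,0)=2r$ (\cite{chevalley1935,warning1935});
\item $\beta(1;\mathbb F_q,m)=2m+2$, by the classification of quadratic forms;
\item $\beta(2;\mathbb F_q,m)=2m+4$, by Amer's reduction of a pair of forms to a single form over $\mathbb F_q(t)$ (\cite{amer1976,leepamer});
\item over every field (\cite{leep1984}),
\begin{equation}\label{leep}\beta(r;K,m)\le\beta(r;K,0)+m(r+1).\end{equation}
\end{itemize}
Forms in disjoint sets of variables give $\beta(r;\mathbb F_q,m)\ge2r+2m$. For lines and planes this is the best general lower bound that we know of. The dimension count that governs the problem over an algebraically closed field (\cite{debarre1998}) only gives a bound of about $(m+2)r/2$. Hence the coefficient of $r$ was confined to the interval $[2,3]$ for lines and to the interval $[2,4]$ for planes.

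We close both gaps, by proving that
\[\beta(r;\mathbb F_q,1)=3r\qquad\text{and}\qquad\beta(r;\mathbb F_q,2)=4r\]
for all $q$ and all $r\ge2$. Thus, however large $q$ is, about twice as many variables are needed over $\mathbb F_q$ as over its algebraic closure when $r$ is large. Section \ref{construction} contains the main new ingredient, which is the construction of the extremal systems, together with its consequence for local fields. Section \ref{existence} shows that a line or a plane appears as soon as there is one more variable. That is the range in which the scheme of lines or planes of a general system is Fano, so the congruence proved there is of the kind obtained cohomologically by Fakhruddin and Rajan (\cite{fakhruddin2005}) and used for lines on cubics in \cite{debarre2017}. Our proof is elementary and does not depend on those results.

Throughout, $q$ is a power of a prime $p$, which may be $2$, and $\Tr$ is the trace from $\mathbb F_{q^r}$ to $\mathbb F_q$. If $z$ is a vector over $\mathbb F_{q^r}$, then $z^q$ and $\Tr(z)$ are computed coordinatewise. A system is written as a single map $Q=(Q_1,\dots,Q_r)$, with polar map $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Vectors $x_1,\dots,x_j$ span a singular subspace if and only if $Q(x_a)=0$ for all $a$ and $B(x_a,x_b)=0$ for all $a<b$.

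\section{The Extremal Systems}\label{construction}

Fix a quadratic form $\phi$ on $\mathbb F_{q^r}^2$ with no nontrivial zero, namely the norm form of $\mathbb F_{q^{2r}}/\mathbb F_{q^r}$. Let $h$ be an $\mathbb F_{q^r}$-bilinear form on $\mathbb F_{q^r}^m$, not necessarily symmetric, and put
\begin{equation}\label{f}f(x,z)=\phi(x)+h(z,z^q),\qquad x\in\mathbb F_{q^r}^2,\quad z\in\mathbb F_{q^r}^m.\end{equation}
The map $z\mapsto z^q$ is linear over $\mathbb F_q$. Hence the coordinates of $f$ in a basis of $\mathbb F_{q^r}/\mathbb F_q$ are $r$ quadratic forms over $\mathbb F_q$ in $(m+2)r$ variables. The singular subspaces of this system are the $\mathbb F_q$-subspaces on which $f$ vanishes.

The use of the pair $(z,z^q)$ to detect linear dependence over $\mathbb F_q$ is classical. It underlies the alternating forms of Delsarte and Goethals (\cite{delsarte1975}) and the standard examples of scattered subspaces (\cite{blokhuis2000}). Here it is combined with the anisotropy of the two summands of $f$.

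\begin{proposition}\label{key}
Suppose that $h(z,z^q)\ne0$ for every nonzero $z\in\mathbb F_{q^r}^m$. Then the function $f$ in \eqref{f} does not vanish on any $\mathbb F_q$-subspace of dimension $m+1$.
\end{proposition}
\begin{proof}
Assume that $f$ vanishes on the $\mathbb F_q$-span of vectors $(x_0,z_0),\dots,(x_m,z_m)$. We show that these vectors are linearly dependent over $\mathbb F_q$. Define $\mathbb F_{q^r}$-linear maps on $\mathbb F_{q^r}^{m+1}$ by
\[X(t)=\sum_{j=0}^mt_jx_j,\qquad Z(t)=\sum_{j=0}^mt_jz_j,\qquad W(t)=\sum_{j=0}^mt_jz_j^q,\]
so that $W(t^q)=Z(t)^q$. Then
\[g(t)=\phi(X(t))+h(Z(t),W(t))\]
is a quadratic form over $\mathbb F_{q^r}$. For $t\in\mathbb F_q^{m+1}$ we have $g(t)=f(X(t),Z(t))=0$. In particular, $g$ vanishes at the standard basis vectors and at their pairwise sums. So all its coefficients are zero, and $g$ vanishes on the whole of $\mathbb F_{q^r}^{m+1}$.

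Let $a\in\ker Z$. Then $\phi(X(a))=g(a)=0$, whence
\begin{equation}\label{X}X(a)=0.\end{equation}
It follows that, for every $t\in\mathbb F_{q^r}^{m+1}$,
\[0=g(t+a)-g(t)=h(Z(t),W(a)).\]
Write $a=b^q$ and take $t=b$. This gives $h(Z(b),Z(b)^q)=0$, and so $Z(b)=0$ by the hypothesis. Therefore $\ker Z$ is stable under the inverse of the map $t\mapsto t^q$. Since this map has finite order, $\ker Z$ is stable under all its powers.

The map $Z$ goes from dimension $m+1$ to dimension $m$, so its kernel contains a nonzero vector $a$. After multiplying $a$ by a suitable element of $\mathbb F_{q^r}$, we may assume that one of its coordinates has nonzero trace. Then
\[t=\Tr(a)=a+a^q+\dots+a^{q^{r-1}}\]
is a nonzero vector of $\mathbb F_q^{m+1}$ lying in $\ker Z$. By \eqref{X} we also have $X(t)=0$. Thus $\sum_jt_j(x_j,z_j)=0$, as required.
\end{proof}

\subsection{Systems without Lines}

For $m=1$, the form $h(z,w)=zw$ satisfies the hypothesis of Proposition \ref{key}, because $h(z,z^q)=z^{q+1}$. We obtain the first family.

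\begin{theorem}\label{lines}
For every $q$ and $r$, the function $\phi(x)+z^{q+1}$ on $\mathbb F_{q^r}^2\times\mathbb F_{q^r}$ defines $r$ quadratic forms over $\mathbb F_q$ in $3r$ variables with no singular subspace of dimension $2$.
\end{theorem}

This system has many rational points. The form $\phi$ takes each nonzero value $q^r+1$ times, so there are $(q^r-1)(q^r+1)$ nontrivial zeros, which give $(q^{2r}-1)/(q-1)$ points of $\PG(3r-1,q)$. A line that meets a quadric in three points lies on it. Hence these points form a cap, that is, a set with no three points collinear. For $r=2$ the cap has the same size as the one found by Glynn on the Klein quadric (\cite{glynn1988}).

\begin{example}
Let $q=r=3$. Since $-1$ is a non-square in $\mathbb F_{27}$, we may use the function $x_1^2+x_2^2+z^4$ on $\mathbb F_{27}^3$. It defines three quadrics in $\PG(8,3)$ whose intersection has $364$ points and contains no line.
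\end{example}

\subsection{Systems without Planes}

For $m=2$ we use a polynomial $w^{q+1}+w+c$ with no root in $\mathbb F_{q^r}$. Polynomials of this kind also appear in Knuth's construction of semifields (\cite{knuth1965}).

\begin{theorem}\label{planes}
For every $q$ and $r$, there is $c\in\mathbb F_{q^r}$ such that $w^{q+1}+w+c$ has no root in $\mathbb F_{q^r}$. For any such $c$, the function
\[\phi(x)+z_1^{q+1}+z_1z_2^q+cz_2^{q+1}\]
on $\mathbb F_{q^r}^2\times\mathbb F_{q^r}^2$ defines $r$ quadratic forms over $\mathbb F_q$ in $4r$ variables with no singular subspace of dimension $3$.
\end{theorem}
\begin{proof}
The map $w\mapsto w^{q+1}+w$ on $\mathbb F_{q^r}$ sends both $0$ and $-1$ to $0$. It is therefore not surjective, and we choose $-c$ outside its image. Let
\[h(z,w)=z_1w_1+z_1w_2+cz_2w_2.\]
If $z_2=0$, then $h(z,z^q)=z_1^{q+1}$, which is nonzero unless $z=0$. If $z_2\ne0$, then
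\[h(z,z^q)=z_2^{q+1}\left((z_1/z_2)^{q+1}+z_1/z_2+c\right)\ne0.\]
Now apply Proposition \ref{key} with $m=2$.
\end{proof}

\begin{example}
Let $q=2$ and $\gcd(r,6)=1$. Neither $w^2+w+1$ nor $w^3+w+1$ has a root in $\mathbb F_{2^r}$, so we may use
\[x_1^2+x_1x_2+x_2^2+z_1^3+z_1z_2^2+z_2^3.\]
For $r=5$, this gives five quadrics in $\PG(19,2)$ with no common plane.
\end{example}

\subsection{Systems over Local Fields}

Two of the systems above can be combined over a local field, in the way that Springer combines two residue forms (\cite{springer1955}). For comparison, forms in disjoint sets of variables give only $4r+2m$ in place of the lower bound below.

\begin{corollary}\label{local}
Let $L$ be a non-archimedean local field with residue field $\mathbb F_q$, and let $0\le m\le4$. Then $\beta(r;L,m)\ge(m+4)r$. If $L$ has positive characteristic or $q\ge(2r)^r$, then
\[(m+4)r\le\beta(r;L,m)\le(m+4)r+m.\]
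\end{corollary}
\begin{proof}
Write $m=m_1+m_2$ with $0\le m_1,m_2\le2$, and put $n_i=(m_i+2)r$. For $i=1,2$, there is a system of $r$ forms over $\mathbb F_q$ in $n_i$ variables whose singular subspaces have dimension at most $m_i$. It is given by $\phi$ if $m_i=0$, and by Theorem \ref{lines} or Theorem \ref{planes} otherwise. Lift these two systems to systems $P_1$ and $P_2$ over the valuation ring $\mathcal O$ of $L$. With $\pi$ a uniformizer, let
\[Q(x,y)=P_1(x)+\pi P_2(y),\]
a system of $r$ forms in $n_1+n_2=(m+4)r$ variables.

Let $U$ be a singular subspace for $Q$. The module $M=U\cap\mathcal O^{n_1+n_2}$ is a direct summand of $\mathcal O^{n_1+n_2}$, so its image $\overline M$ in $\mathbb F_q^{n_1+n_2}$ has dimension $\dim U$. For $(x,y)\in M$ we have $P_1(x)\equiv0\pmod\pi$. Hence the projection of $\overline M$ to the first $n_1$ coordinates has dimension at most $m_1$. If moreover $x\equiv0\pmod\pi$, then $P_1(x)\equiv0\pmod{\pi^2}$, and so $P_2(y)\equiv0\pmod\pi$. Hence the kernel of this projection has dimension at most $m_2$. This gives $\dim U\le m$ and proves the lower bound.

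Any $r$ quadratic forms over $L$ in more than $4r$ variables have a common nontrivial zero if $L$ has positive characteristic (\cite{lang1952}), and also if $L$ is $p$-adic with $q\ge(2r)^r$ (\cite{heathbrown2010}). In these cases the upper bound follows from \eqref{leep}.
\end{proof}

\section{Existence Results in Higher Dimension}\label{existence}

The inequality \eqref{leep} guarantees a line in $3r+2$ variables and a plane in $4r+3$ variables. To match the systems of Section \ref{construction}, we need a line in $3r+1$ variables and a plane in $4r+1$ variables. We obtain them by counting modulo $p$.

Fix a system $Q$ of $r$ quadratic forms on $V=\mathbb F_q^n$. Let $N_k$ be the number of its singular subspaces of dimension $k$. Let $M_j$ be the number of tuples $(x_1,\dots,x_j)\in V^j$, independent or not, that span a singular subspace. A given subspace of dimension $i$ is spanned by $\prod_{l=0}^{i-1}(q^j-q^l)$ such tuples, so
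\[M_j=\sum_{i=0}^jN_i\prod_{l=0}^{i-1}(q^j-q^l),\]
with $N_0=1$. Solving for $N_2$ and $N_3$ gives
\begin{equation}\label{N2}q(q-1)(q^2-1)N_2=M_2-(q+1)M_1+q\end{equation}
and
\begin{equation}\label{N3}q^3(q-1)(q^2-1)(q^3-1)N_3=M_3-(q^2+q+1)M_2+q(q^2+q+1)M_1-q^3.\end{equation}
It therefore suffices to show that the numbers $M_j$ are divisible by large enough powers of $p$. As in the work of Ax (\cite{ax1964}), this is done by estimating exponential sums $p$-adically. A termwise estimate is not quite enough here, and the missing power of $q$ will come from a group action.

Let $\psi$ be a nontrivial additive character of $\mathbb F_q$. Its values lie in the $p$-th cyclotomic field, which has a unique prime above $p$. Let $v$ be the valuation at that prime, normalized by $v(q)=1$, with $v(0)=\infty$. The following estimate is standard.

\begin{lemma}\label{gauss}
If $R$ is a quadratic form on $\mathbb F_q^d$ and $S=\sum_{x\in\mathbb F_q^d}\psi(R(x))$, then $v(S)\ge d/2$.
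\end{lemma}
\begin{proof}
Let $C$ be the polar form of $R$, and let $T$ be the radical of $C$. Then
\[S\overline S=\sum_y\psi(R(y))\sum_x\psi(C(x,y))=q^d\sum_{y\in T}\psi(R(y)),\]
and the last sum is an algebraic integer. Complex conjugation fixes the unique prime above $p$, so $2v(S)=v(S\overline S)\ge d$.
\end{proof}

\begin{lemma}\label{divisibility}
For every $j\ge1$,
\[v(M_j)\ge\min\left\{\frac j2\bigl(n-(j+1)r\bigr)+j-1,\ \min_{0\le i<j}\left(n-(i+1)r+\binom i2\right)\right\}.\]
\end{lemma}
\begin{proof}
Let $\Lambda=(\lambda_{ab})$ run over the symmetric $j\times j$ arrays with entries in $\mathbb F_q^r$. Using the dot product on $\mathbb F_q^r$, define a quadratic form on $V^j$ by
\[R_\Lambda(x_1,\dots,x_j)=\sum_a\lambda_{aa}\cdot Q(x_a)+\sum_{a<b}\lambda_{ab}\cdot B(x_a,x_b),\]
and let $S(\Lambda)$ be the sum of $\psi\circ R_\Lambda$ over $V^j$. By orthogonality of characters,
\begin{equation}\label{fourier}M_j=q^{-rj(j+1)/2}\sum_\Lambda S(\Lambda).\end{equation}
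We split this sum according to whether $\lambda_{jj}$ is zero.

For $c\in\mathbb F_q^{j-1}$, replace $x_j$ by $x_j+\sum_{a<j}c_ax_a$. Since $B(x,x)=2Q(x)$, this invertible substitution turns $R_\Lambda$ into $R_{\Lambda'}$, where
\[\lambda'_{jj}=\lambda_{jj},\qquad\lambda'_{aj}=\lambda_{aj}+c_a\lambda_{jj},\qquad\lambda'_{ab}=\lambda_{ab}+c_a\lambda_{bj}+c_b\lambda_{aj}+c_ac_b\lambda_{jj}\]
for $a\le b<j$. In other words, $\Lambda'=g_c\Lambda g_c^{\mathsf T}$, where $g_c$ is the identity matrix with $c$ placed above the diagonal in its last column. As $g_cg_{c'}=g_{c+c'}$, this is an action of the additive group $\mathbb F_q^{j-1}$, and $S(\Lambda)$ is constant on its orbits. The formula for $\lambda'_{aj}$ shows that the action is free on the arrays with $\lambda_{jj}\ne0$. By Lemma \ref{gauss}, the contribution of these arrays to \eqref{fourier} has valuation at least
\[-\frac{rj(j+1)}2+(j-1)+\frac{jn}2,\]
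which is the first term in the statement.

Summing over the arrays with $\lambda_{jj}=0$ imposes all the defining equations except $Q(x_j)=0$. Their contribution to \eqref{fourier} is therefore $q^{-r}M'$, where $M'$ counts the tuples in which $x_1,\dots,x_{j-1}$ span a singular subspace $U$ and $x_j$ lies in
\[U^\perp=\{x\in V:B(u,x)=0\text{ for all }u\in U\}.\]
Fix $U$, of dimension $i<j$. It is spanned by $\prod_{l=0}^{i-1}(q^{j-1}-q^l)$ tuples, a number of valuation $\binom i2$. Also, $U^\perp$ is a subspace of dimension at least $n-ir$. So the part of $q^{-r}M'$ coming from $U$ has valuation at least $n-(i+1)r+\binom i2$, and the lemma follows.
\end{proof}

\begin{proposition}\label{congruence}
Let $r\ge2$. If $n>3r$, then $N_2\equiv1\pmod p$. If $n>4r$, then $N_3\equiv1\pmod p$.
\end{proposition}
\begin{proof}
For $j=1,2,3$, Lemma \ref{divisibility} gives
\[v(M_1)\ge\frac n2-r,\qquad v(M_2)\ge n-3r+1,\qquad v(M_3)\ge\min\left\{\frac32(n-4r)+2,\ n-3r+1\right\}.\]
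If $n\ge3r+1$, then $v(M_1)\ge(r+1)/2>1$ and $v(M_2)\ge2$. Thus $M_1/q$ and $M_2/q$ are integers divisible by $p$. Dividing \eqref{N2} by $q$ and reducing modulo $p$, we get $N_2\equiv1$.

If $n\ge4r+1$, then
\[v(M_1)\ge r+\frac12>2,\qquad v(M_2)\ge r+2>3,\qquad v(M_3)\ge\min\left\{\frac72,\ r+2\right\}>3.\]
Thus $M_1/q^2$, $M_2/q^3$ and $M_3/q^3$ are integers divisible by $p$. Dividing \eqref{N3} by $q^3$ and reducing modulo $p$, we get $-N_3\equiv-1$.
\end{proof}

In particular, $N_2$ and $N_3$ are nonzero in these ranges. Together with Theorems \ref{lines} and \ref{planes}, this gives our main result.

\begin{theorem}\label{main}
For every prime power $q$ and every $r\ge2$,
\[\beta(r;\mathbb F_q,1)=3r\qquad\text{and}\qquad\beta(r;\mathbb F_q,2)=4r.\]
\end{theorem}

The condition $r\ge2$ is needed, since the values for a single form are $4$ and $6$.

\begin{corollary}
For $n\ge5$, the least number of quadrics in $\PG(n-1,q)$ whose common rational points form a cap is $\lceil n/3\rceil$.
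\end{corollary}
\begin{proof}
The common points form a cap if and only if the system has no singular subspace of dimension $2$. For $r=\lceil n/3\rceil$, such a system is obtained by restricting the one in Theorem \ref{lines} to a subspace of dimension $n$. If $r<n/3$, then a singular subspace of dimension $2$ exists. This follows from Theorem \ref{main} when $r\ge2$, and from $\beta(1;\mathbb F_q,1)=4$ when $r\le1$.
\end{proof}

We have not determined $\beta(r;\mathbb F_q,m)$ when both $m\ge3$ and $r\ge3$. Proposition \ref{key} does not reach that range. For $m\ge3$, the equation $h(z,z^q)=0$ amounts to $r$ quadratic equations in more than $2r$ variables over $\mathbb F_q$, so it always has a nontrivial solution. It would be interesting to know whether the formula $\beta(r;\mathbb F_q,m)=(m+2)r$, which holds for $m\le2$ and $r\ge2$, remains true for $m=3$.

\end{document}
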